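\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\pf{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\1{{\bf 1}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\ce{{\mathcal E}}
\def\sL{{\mathcal L}}
\def\sU{{\mathcal U}}
\def\sT{{\mathcal T}}
\def\wt{\widetilde}
\def\eps{\varepsilon}

\begin{document}
\allowdisplaybreaks

\title{\Large\bf Two-sided Dirichlet heat kernel estimates for symmetric jump processes under a square-Dini condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study symmetric pure jump Markov processes with jumping kernel
$\kappa(x,y)\psi_1(|x-y|)^{-1}|x-y|^{-d-\alpha}$, killed on leaving a $C^1$ open set $D$.
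The class contains stable-like, tempered and finite range processes, and $\kappa$ need only be measurable away from $\partial D$.
We obtain two-sided estimates for the transition density when the normal to $\partial D$ and the oscillation of $\kappa$ at boundary points are controlled by a modulus $\omega$ with $\int_0^1\omega(r)^2\,dr/r<\infty$.
The boundary factor is the usual one times the exponential of an explicit integral.
As consequences, the usual estimates hold when both $D$ and $\kappa$ satisfy a Dini condition, and we characterize the pairs $(D,\kappa)$ in the square-Dini class for which they hold.
An example shows that the square-Dini condition cannot be dropped.
\end{abstract}

\section{Introduction}

Pure jump Markov processes are the probabilistic counterpart of nonlocal operators.
When such a process is killed on leaving an open set $D$, its transition density $p_D(t,x,y)$ is the Dirichlet heat kernel of the generator.
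Away from $\partial D$, the size of $p_D$ is insensitive to the regularity of the jumping kernel.
Near $\partial D$ it depends on both the kernel and the shape of $D$, and this dependence is our subject.

We fix $d\ge1$ and $\alpha\in(0,2)$, and put $s:=\alpha/2$.
Points of $\R^d$ are written $x=(\wt x,x_d)$, and $e_d:=(\wt0,1)$, $H:=\{x_d>0\}$, $B_r:=B(0,r)$.
We write $\delta_D(x)$ for the distance from $x$ to $D^c$ and $\tau_D$ for the exit time from $D$.
The relation $f\asymp g$ means that $f/g$ stays between two positive constants. Set
\[
q(t,r):=t^{-d/\alpha}\wedge tr^{-d-\alpha},\qquad \Psi_0(t,x):=1\wedge\frac{\delta_D(x)^{s}}{\sqrt t}.
\]

The basic example is the isotropic $\alpha$-stable process.
For this process and a $C^{1,1}$ open set, Chen, Kim and Song \cite{CKS} proved that $p_D(t,x,y)\asymp\Psi_0(t,x)\Psi_0(t,y)q(t,|x-y|)$ for bounded $t$.
Kim and Kim \cite{KK} obtained the same boundary factor $\Psi_0$ for the processes described below. They assumed that $D$ is $C^{1,\eta}$ and that the coefficient $\kappa$ is H\"older continuous of order $\rho$ at the diagonal, with $\eta,\rho>\alpha/2$; see also \cite{GKK}.
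For stable-like kernels, arbitrary positive H\"older exponents were reached by Kim and Weidner \cite{KW} for the Green function, and by Cho and Song \cite{CS1} and Svinger and Weidner \cite{SW} for the heat kernel.
The paper \cite{CS1} also treats $C^{1,\rm Dini}$ open sets, under a H\"older condition on $\kappa$.
Boundary regularity for translation invariant operators under Dini-type conditions on $D$ is studied in \cite{G,GR}.

The work closest to ours is \cite{CS2}.
For stable L\'evy processes in an open set whose normal has modulus of continuity $\omega$, Cho and Song bound positive harmonic functions above and below by $\delta_D^{s}\exp(\pm c\int_{\delta_D}^1\omega(r)\,dr/r)$.
They also show that for each non-Dini $\omega$ there is such a set in which the decay rate is not $\delta_D^s$.
So the Dini class is the limit for the factor $\Psi_0$, and beyond it the known bounds do not match.
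In this paper we find the factor that replaces $\Psi_0$ throughout the larger square-Dini class, with variable coefficients of the same regularity.

Our processes are those of \cite{KK}, without the H\"older assumption.
Let $\beta\in[0,\infty]$ and let $\psi_1$ be nondecreasing with $\psi_1=1$ on $[0,1]$. If $\beta<\infty$ we assume
\[
L_1e^{\gamma_1r^\beta}\le\psi_1(r)\le L_2e^{\gamma_2r^\beta}\qquad(r>1)
\]
with positive constants $L_i,\gamma_i$. If $\beta=\infty$ we put $\psi_1=\infty$ on $(1,\infty)$.
Let $\kappa$ be a symmetric Borel function with
\begin{equation}\label{e:ell}
L_3^{-1}\le\kappa(x,y)\le L_3 .
\end{equation}
Put $j(r):=r^{-d-\alpha}/\psi_1(r)$ and $J(x,y):=\kappa(x,y)j(|x-y|)$.
We denote by $Y$ the Hunt process of the regular Dirichlet form $\frac12\iint(u(x)-u(y))^2J(x,y)\,dxdy$ with domain $H^s(\R^d)$.
It has L\'evy system $(J(x,y)dy,dt)$ and a continuous transition density $p$. The density $p_D$ of the killed process $Y^D$ is symmetric and continuous; see \cite{CK2,CKK,KK}.

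Fix $T>0$. For $a>0$, $t\le T$ and $r\ge0$, let
\[
F_a(t,r):=\begin{cases}
q(t,r)e^{-ar^\beta},&\beta\in[0,1],\\
q(t,r),&\beta\in(1,\infty],\ r<1,\\
q(t,r)\wedge t\exp\big\{-a\big(r(\log\frac{Tr}t)^{1-1/\beta}\wedge r^\beta\big)\big\},&\beta\in(1,\infty),\ r\ge1,\\
q(t,r)\wedge (t/(Tr))^{ar},&\beta=\infty,\ r\ge1.
\end{cases}
\]
This function is nonincreasing in $r$. We use the following estimate in the whole space.

\begin{thm}\label{t:free}
There are $c,C_1>0$ such that $p(t,x,y)\le cF_{C_1}(t,|x-y|)$ for $t\le T$. If $\beta\le1$, one can take $C_1=\gamma_1$.
\end{thm}

For $\beta>1$ this follows from \cite[Theorems 1.2 and 1.4]{CKK}; see \cite[Theorem 1.1]{KK}.
For $\beta\le1$ the explicit exponent is also stated in \cite{KK}, and Section~\ref{s:up} contains a short proof for measurable $\kappa$.
We take $C_1=\gamma_1$ if $\beta\le1$, and $C_1\le\gamma_1$ if $1<\beta<\infty$.

A {\it modulus} is a bounded nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=\omega(0+)=0$.
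It is {\it Dini} if $\int_0^1\omega(r)\,dr/r<\infty$, and {\it square-Dini} if $\int_0^1\omega(r)^2\,dr/r<\infty$.
For instance,
\[
\omega_\gamma(r):=(\log(e+1/r))^{-\gamma}
\]
is Dini for $\gamma>1$ and square-Dini for $\gamma>1/2$. Our assumption on $(D,\kappa)$ is the following.

\medskip\noindent
{\bf (A$_\omega$)} There is $R\in(0,1]$ with this property. For each $z\in\partial D$ there are orthonormal coordinates $CS_z$ centered at $z$ and a $C^1$ function $\phi_z$ on $\R^{d-1}$ such that $\phi_z(\wt 0)=0$, $|\nabla\phi_z(\wt y)|\le\omega(|\wt y|)$,
\[
D\cap B(z,R)=\{y\in B_R\text{ in }CS_z:\ y_d>\phi_z(\wt y)\},
\]
and
\[
|\kappa(x,y)-\kappa(z,z)|\le\omega(|x-z|\vee|y-z|),\qquad x,y\in B(z,R).
\]
For $d=1$ we put $\phi_z=0$.

\medskip
The hypotheses of \cite{KK} imply (A$_\omega$) with $\omega(r)=c(r\wedge1)^{\eta\wedge\rho}$.
Condition (A$_\omega$) requires no continuity of $\kappa$ except at the points $(z,z)$, $z\in\partial D$.

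To define the new boundary factor, let
\[
h(x):=(x_d\vee0)^s,\qquad M(x):=C_*\frac{h(x)}{|x|^{d}},\qquad
C_*:=\frac{4^s\,\Gamma(\frac d2)\Gamma(\frac d2+s)}{\pi^d\,\Gamma(s)^2\Gamma(1-s)},\qquad C_d:=\frac{\Gamma(\frac d2)}{\pi^{d/2}}.
\]
For a bounded symmetric function $b$ and $0<r_1\le r_2$, put
\[
\Lambda_b(r_1,r_2):=\frac12\iint_{r_1<|x|\vee|y|\le r_2}b(x,y)\frac{(h(x)-h(y))(M(x)-M(y))}{|x-y|^{d+\alpha}}\,dxdy .
\]
The integral converges absolutely by Lemma~\ref{l:trunc}.
In $CS_z$, let $Q_zx:=(\wt x,x_d+\phi_z(\wt x))$ and $b_z(x,y):=\kappa(Q_zx,Q_zy)/\kappa(z,z)-1$, and define
\begin{equation}\label{e:Theta}
\Theta_z(r_1,r_2):=sC_d\int_{r_1<|\wt y|\le r_2}\frac{\phi_z(\wt y)}{|\wt y|^{d}}\,d\wt y+\Lambda_{b_z}(r_1,r_2).
\end{equation}
The first term is absent if $d=1$, and the second if $\kappa$ is constant.
For $x\in D$ choose $z_x\in\partial D$ with $|x-z_x|=\delta_D(x)$, and set
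\[
\Psi(t,x):=\begin{cases}\dfrac{\delta_D(x)^s}{\sqrt t}\exp\big\{-\Theta_{z_x}(\delta_D(x),t^{1/\alpha})\big\},&\delta_D(x)<t^{1/\alpha},\\ 1,&\text{otherwise.}\end{cases}
\]
Our main result reads as follows.

\begin{thm}\label{t:main}
Assume {\rm(A$_\omega$)} with a square-Dini modulus $\omega$. Let $x,y\in D$, and in {\rm(1)--(3)} let $t\in(0,T]$.
\begin{description}
\item{\rm(1)} There is $c_1>0$ such that
\[
p_D(t,x,y)\le c_1\Psi(t,x)\Psi(t,y)\begin{cases}F_{\gamma_1}(t,|x-y|),&\beta\in[0,1],\\ F_{C_1}(t,|x-y|/6),&\beta\in(1,\infty].\end{cases}
\]
\item{\rm(2)} For each $\eps>0$ there is $c_2=c_2(\eps)>0$ such that
\[
p_D(t,x,y)\ge c_2\Psi(t,x)\Psi(t,y)\,\frac{q(t,|x-y|)}{\psi_1(|x-y|+\eps)}.
\]
In particular, $p_D(t,x,y)\ge c\,\Psi(t,x)\Psi(t,y)F_{\gamma_2}(t,|x-y|)$ if $\beta\le1$.
\item{\rm(3)} Suppose that $x$ and $y$ are joined by a curve in $D$ of length at most $\lambda_1|x-y|$. There are $c_3,a>0$, depending also on $\lambda_1$, such that
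\[
p_D(t,x,y)\ge c_3\Psi(t,x)\Psi(t,y)\begin{cases}F_a(t,|x-y|),&\beta\in(1,\infty),\ |x-y|\ge1,\\ F_a(t,5|x-y|/4),&\beta=\infty,\ |x-y|\ge4/5.\end{cases}
\]
\item{\rm(4)} Suppose that $D$ is bounded, and connected if $\beta=\infty$. Let $-\lambda^D$ be the top of the spectrum of the generator of $Y^D$. Then, with constants depending also on ${\rm diam}(D)$,
\[
p_D(t,x,y)\asymp e^{-\lambda^Dt}\,\Psi(T,x)\Psi(T,y)\qquad\text{for }t\ge T.
\]
\end{description}
\end{thm}

If $\beta\le1$ and $\gamma_1=\gamma_2$, the bounds in (1) and (2) agree up to a constant factor; in \cite{KK} the upper bound is evaluated at $|x-y|/6$ also in this case.
Theorem~\ref{t:main} rests on the next estimate, which holds for every modulus.

\begin{thm}\label{t:surv}
Assume {\rm(A$_\omega$)}. There is $c>0$ such that for all $t\le T$ and $x\in D$,
\[
\Big|\log\frac{\P_x(\tau_D>t)}{\Psi(t,x)}\Big|\le c\Big(1+\int_{\delta_D(x)\wedge t^{1/\alpha}}^{t^{1/\alpha}}\omega(r)^2\,\frac{dr}r\Big).
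\]
\end{thm}

\begin{cor}\label{c:crit}
Assume {\rm(A$_\omega$)} with a square-Dini modulus $\omega$. Then Theorem~\ref{t:main} holds with $\Psi_0$ in place of $\Psi$ if and only if
\begin{equation}\label{e:crit}
\sup_{z\in\partial D}\ \sup_{0<r<1}|\Theta_z(r,1)|<\infty .
\end{equation}
Condition \eqref{e:crit} is satisfied whenever $\omega$ is Dini.
\end{cor}

The Dini case contains \cite[Theorem 1.2]{KK}, and to our knowledge it is already new for coefficients that are not H\"older continuous.
In Section~\ref{s:ex} we show that \eqref{e:crit} holds for some sets that are not $C^{1,\rm Dini}$, and that the Dini condition on $\kappa$ is optimal for the factor $\Psi_0$. We also show that Theorem~\ref{t:main} fails for a multiple of $\omega_{1/2}$.
One restriction should be noted. Under (A$_\omega$) the kernel frozen at a boundary point is isotropic, so we do not cover the anisotropic kernels allowed in \cite{KW,CS1,SW,CS2}.

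The test function method of \cite{KK} is not available here, since the generator need not be defined on smooth functions.
Instead we flatten the boundary and follow a weighted mean $m(r)$ of a harmonic function across scales.
We show that $rm'(r)/m(r)$ equals an explicit quantity up to an error that is quadratic in the perturbation.
For local operators, formulas of this kind go back to Warschawski \cite{W} and to Kozlov and Maz'ya \cite{KM1,KM2}. From the latter we take the idea of reducing the problem to an ordinary differential equation in the scale.
Freezing coefficients in a nonlocal energy with weighted tails is also the starting point of \cite{KW}.

Section~\ref{s:half} contains the key estimate, Theorem~\ref{t:key}.
Sections~\ref{s:exit}--\ref{s:low} bound $p_D$ in terms of survival probabilities for measurable $\kappa$.
Section~\ref{s:surv} completes the proofs of the results above, and Section~\ref{s:ex} gives the examples.

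The letter $c$ denotes a positive constant that may change at each occurrence.
In Section~\ref{s:half} it depends only on $d$ and $\alpha$. Elsewhere it may also depend on $\beta,\psi_1,L_3,T$ and on the constants and modulus in the assumptions on $(D,\kappa)$.

\section{Estimates in the half space}\label{s:half}

Write $\bar u(x,y):=u(x)-u(y)$, $d\mu:=|x-y|^{-d-\alpha}dxdy$ and $\langle u,v\rangle:=\int uv\,dx$. For bounded symmetric $b$, let
\[
\ce^b(u,v):=\frac12\iint b\,\bar u\,\bar v\,d\mu .
\]
The operator of $\ce^1$ is $\sL u(x):={\rm p.v.}\int\bar u(x,y)|x-y|^{-d-\alpha}dy$. Put $\theta:=s/10$ and
\begin{gather*}
[u]^2:=\iint\bar u^2d\mu,\qquad [u]_r^2:=\iint_{B_r\times B_r}\bar u^2d\mu,\qquad N_r(u):=r^{-d/2}[u]_r,\\
N_r^i(u):=\sup_{\rho\ge r}\,(r/\rho)^{i\theta}N_\rho(u),\qquad i=0,1,2.
\end{gather*}
Let $\sU$ be the space of functions that vanish off $H$ and satisfy $N_1^0(u)<\infty$.
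Since $N_r(h)$ is a finite constant, $h\in\sU$.
Let $W_r$ be the space of functions $\psi$ that vanish off $H\cap B_r$ and satisfy $[\psi]<\infty$, and let $W:=\bigcup_rW_r$.
By translation in the direction $e_d$ and mollification, each $\psi\in W_r$ is a $[\,\cdot\,]$-limit of functions in $C_c^\infty(H\cap B_{2r})$.

Let $u\in\sU$. Since $\bar u(x,y)=u(x)$ for $y\notin H$, we have the first of the bounds
\begin{equation}\label{e:poin}
\|u\|_{L^2(B_r)}\le cr^s[u]_r,\qquad \int_{|y|>r}\Big(\frac{|y|}r\Big)^\theta\frac{|u(y)|}{|y|^{d+\alpha}}\,dy\le cr^{-s}N^2_r(u).
\end{equation}
The second follows from the first by summing over dyadic annuli, as $3\theta<s$.
The first bound and the product rule also give, for Lipschitz $\zeta$ supported in $\overline B_r$,
\begin{equation}\label{e:mult}
[\zeta u]\le c(\|\zeta\|_\infty+r\|\nabla\zeta\|_\infty)[u]_{2r}.
\end{equation}
We will also use the identity
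\begin{equation}\label{e:cacc}
\big(\overline{\chi u}\big)^2=\bar u\;\overline{\chi^2u}+u(x)u(y)\bar\chi^2 .
\end{equation}

We recall three classical facts. They follow from the formulas for the ball in \cite{BGR,Ge} by the Kelvin transform \cite{BZ}.
First, $\langle h,\sL\psi\rangle=\langle M,\sL\psi\rangle=0$ for $\psi\in C_c^\infty(H)$.
Second, the Green function of $\sL$ in $H$ is
\begin{equation}\label{e:G}
G(x,y)=4^{-s}sC_*|x-y|^{\alpha-d}\int_0^{4x_dy_d/|x-y|^2}t^{s-1}(1+t)^{-d/2}\,dt .
\end{equation}
Third, let $f_r(x):=c_0r^s|x+re_d|^{-d-\alpha}\1_H(x)$, where $c_0$ is chosen so that $\langle f_r,h\rangle=1$. Then
\[
g_r(x):=Gf_r(x)=C_*\,h(x)\,|x+re_d|^{-d}.
\]
The last formula is the Kelvin transform of the mean exit time from a ball.
Note that $|x+re_d|\asymp r+|x|$ on $H$. We put $\sT_r(u):=\langle|u|,f_r\rangle$; by \eqref{e:poin}, $\sT_r(u)\le cN_r^2(u)$.

We call $\Phi$ an {\it $r$-molecule with bound $K$} if $\Phi=\sum_{k\ge0}\Phi_k$ a.e., where
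\[
\Phi_k\in W_{2^{k+1}r},\qquad (2^kr)^{d/2}[\Phi_k]\le K2^{-ks/2}.
\]
A nondecreasing function $\ell\ge0$ on $(0,\infty)$ is called {\it slow} if $\ell(\lambda r)\le\lambda^\theta\ell(r)$ for all $\lambda\ge1$ and $r>0$. Constants are slow.

\begin{lemma}\label{l:bil}
Let $\ell$ be slow, $u\in\sU$, and let $\Phi$ be an $r$-molecule with bound $K$. Then
\begin{equation}\label{e:bil}
\iint\ell(|x|\vee|y|)\,|\bar u\,\bar\Phi|\,d\mu\le cK\ell(r)N_r^2(u).
\end{equation}
If $u_1,u_2\in\sU$ and $\ce^{b_1}(u_1,\psi)=\ce^{b_2}(u_2,\psi)$ for all $\psi\in C_c^\infty(H)$, then the same equality holds for all $\psi\in W$ and all molecules.
\end{lemma}

\pf
Let $\psi\in W_\rho$. The integral of $\ell(|x|\vee|y|)|\bar u\bar\psi|$ over $B_{2\rho}\times B_{2\rho}$ is at most $\ell(2\rho)[u]_{2\rho}[\psi]$. The rest of the integral is at most
\[
c\int_{B_\rho}|\psi(x)|\int_{|y|\ge2\rho}\ell(|y|)\frac{|u(x)|+|u(y)|}{|y|^{d+\alpha}}\,dydx .
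\]
By \eqref{e:poin}, both are at most $c\,\ell(\rho)N^2_\rho(u)\rho^{d/2}[\psi]$.
Apply this to $\Phi_k$ with $\rho=2^{k+1}r$. The result is at most $cK2^{k(3\theta-s/2)}\ell(r)N_r^2(u)$, which is summable in $k$.
The last assertion follows from these bounds with $\ell=1$, first by approximation and then by summation.
\qed

Fix a smooth partition of unity $(\chi_k)_{k\ge0}$ with $0\le\chi_k\le1$ and $|\nabla\chi_k|\le c2^{-k}$. We require that $\chi_0$ be supported in $B_2$, and $\chi_k$ in $B_{2^{k+1}}\setminus B_{2^{k-1}}$ for $k\ge1$. Put $\zeta_n:=\sum_{k\le n}\chi_k$.

\begin{lemma}\label{l:green}
Let $|b|\le1/2$. Suppose that $\Phi$ and $\varphi$ vanish off $H$, that $[\Phi]<\infty$, that $\ce^{1+b}(\Phi,\psi)=\langle\varphi,\psi\rangle$ for $\psi\in W$, and that
\[
|\Phi(x)|\le K(1+|x|)^{-d},\qquad|\varphi(x)|\le K(1+|x|)^{-d-\alpha}.
\]
Then $\Phi$ is a $1$-molecule with bound $cK$, and $\ce^{1+b}(u,\Phi)=\langle u,\varphi\rangle$ for all $u\in\sU$.
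\end{lemma}

\pf
Let $K=1$ and $\rho=2^k$. By \eqref{e:cacc} and the equation,
\[
[\chi_k\Phi]^2\le c\int|\varphi\Phi|\chi_k^2\,dx+c\iint|\Phi(x)\Phi(y)|\bar\chi_k^2\,d\mu .
\]
The first term is at most $c\rho^{-d-\alpha}$.
In the second we may assume by symmetry that $x\in{\rm supp}\,\chi_k$, so that $|\Phi(x)|\le c\rho^{-d}$.
The integral in $y$ over $\{|y|>\rho/4\}$ is at most $c\rho^{-d-\alpha}$. The integral over $B_{\rho/4}$ is at most $c(k+1)\rho^{-d-\alpha}$.
Hence $\rho^{d/2}[\chi_k\Phi]\le c(k+1)^{1/2}\rho^{-s}$, and $\Phi=\sum_k\chi_k\Phi$ is a molecule.

Since $\zeta_nu\in W$, we have $\ce^{1+b}(\zeta_nu,\Phi)=\langle\zeta_nu,\varphi\rangle\to\langle u,\varphi\rangle$.
Let $u_n:=(1-\zeta_n)u$. Then $N_\rho(u_n)=0$ for $\rho\le2^n$, and $N_\rho(u_n)\le cN_1^0(u)$ for $\rho>2^n$ by \eqref{e:mult}.
Thus $N_1^2(u_n)\to0$, and $\ce^{1+b}(u_n,\Phi)\to0$ by \eqref{e:bil}.
\qed

The next lemma says that a source orthogonal to $h$ has a potential that decays faster than $M$.

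\begin{lemma}\label{l:orth}
If $|\varphi|\le f_r$ and $\langle\varphi,h\rangle=0$, then $G\varphi$ is an $r$-molecule with bound $c$, and $\ce^1(u,G\varphi)=\langle u,\varphi\rangle$ for all $u\in\sU$.
\end{lemma}

\pf
By scaling we may take $r=1$.
Since $\langle|\varphi|,G|\varphi|\rangle\le\langle f_1,g_1\rangle<\infty$, the function $G\varphi$ has finite energy and $\ce^1(G\varphi,\psi)=\langle\varphi,\psi\rangle$ for $\psi\in W$; see \cite[Section 1.5]{FOT}.
Also $|G\varphi|\le g_1\le c$. For $|x|\ge2$ write
\[
G\varphi(x)=\int\big(G(x,y)-M(x)h(y)\big)\varphi(y)\,dy .
\]
If $|y|\le|x|/2$, then \eqref{e:G} gives $|G(x,y)-M(x)h(y)|\le cM(x)h(y)|y|/|x|$. Since $s<1$, this region contributes at most $cM(x)|x|^{-s}$.
If $|y|>|x|/2$, then $f_1(y)\le c|x|^{-s}f_{|x|}(y)$. So this region contributes at most $c|x|^{-s}(g_{|x|}(x)+M(x))$.
Therefore $|G\varphi(x)|\le c(1+|x|)^{-d}$, and Lemma~\ref{l:green} applies.
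\qed

In particular $g_{r_1}-g_{r_2}$ is a molecule, and $r\partial_rg_r=G(r\partial_rf_r)$ is an $r$-molecule with bound $c$.

\begin{lemma}\label{l:trunc}
There is a finite constant $c_1$ such that for all Borel $\xi\ge0$,
\begin{equation}\label{e:haar}
\iint\xi(|x|\vee|y|)\,|\bar h\bar M|\,d\mu=c_1\int_0^\infty\xi(r)\,\frac{dr}r .
\end{equation}
Moreover, for every bounded symmetric $b$ and $0<r_1\le r_2$,
\begin{equation}\label{e:trunc}
|\ce^b(h,g_{r_1}-g_{r_2})-\Lambda_b(r_1,r_2)|\le c\|b\|_\infty .
\end{equation}
\end{lemma}

\pf
Let $I_r$ be the indicator of $\{|x|\vee|y|>r\}$. By scaling, $\iint|\bar h|\,|\bar g_r-I_r\bar M|\,d\mu$ does not depend on $r$. We show that it is finite for $r=1$.

Take a smooth cutoff $\chi$ supported in $B_{1/2}$ with $\chi=1$ on $B_{1/4}$, and put $M':=(1-\chi)M$. Then
\[
\bar g_1-I_1\bar M=\overline{g_1-M'}+(1-I_1)\overline{M'}-I_1\overline{\chi M}.
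\]
We have $g_1-M'=hV$ with $|V|+(1+|x|)|\nabla V|\le c(1+|x|)^{-d-1}$ on $H$. By \eqref{e:mult}, $\sum_k\chi_kVh$ is a molecule, so \eqref{e:bil} controls the first term.
The second contributes at most $[h]_1[M']_1<\infty$, and the third at most $c\|\chi M\|_{L^1}<\infty$.

Subtracting the cases $r=r_1$ and $r=r_2$ gives \eqref{e:trunc}.
It also shows that the image of $|\bar h\bar M|\mu$ under $(x,y)\mapsto|x|\vee|y|$ is locally finite on $(0,\infty)$. This image is invariant under dilations, which proves \eqref{e:haar}.
\qed

We next compute the first order effect of flattening a graph. The argument is a domain variation, as in the fractional Hadamard formula of \cite{DFW}.

\begin{lemma}\label{l:had}
Let $d\ge2$, let $\phi$ be $L$-Lipschitz on $\R^{d-1}$ with $\phi(\wt 0)=0$, and put
\[
b^\phi(x,y):=-(d+\alpha)\frac{(x_d-y_d)(\phi(\wt x)-\phi(\wt y))}{|x-y|^2}.
\]
Then for $0<r_1\le r_2$,
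\[
\Big|\Lambda_{b^\phi}(r_1,r_2)-sC_d\int_{r_1<|\wt y|\le r_2}\frac{\phi(\wt y)}{|\wt y|^d}\,d\wt y\Big|\le cL .
\]
\end{lemma}

\pf
Only the values of $\phi$ on $\{|\wt y|\le r_2\}$ matter. After a cutoff at scale $r_2$ we may therefore assume that $\phi$ has compact support. Let
\[
P\phi(x):=C_d\int\frac{x_d\,\phi(\wt y)\,d\wt y}{(|\wt x-\wt y|^2+x_d^2)^{d/2}},\qquad w(x):=s\,h(x)\frac{P\phi(x)-\phi(\wt x)}{x_d}\quad(x\in H),
\]
and $w:=0$ off $H$. Here $P\phi$ is the classical Poisson integral. We claim that
\begin{equation}\label{e:had}
\ce^{b^\phi}(h,g_{r_1}-g_{r_2})=\langle w,f_{r_1}-f_{r_2}\rangle .
\end{equation}
By mollification and dominated convergence, it suffices to prove this for arbitrary $\phi\in C_c^\infty(\R^{d-1})$.

Let $\psi\in C_c^\infty(H)$ and $f\in C_c^\infty(\R^d)$. In the integral $\ce^1(f,\psi)$ make the volume preserving substitution $x\mapsto x+\eps\phi(\wt x)e_d$, and differentiate at $\eps=0$. This gives
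\[
\ce^{b^\phi}(f,\psi)+\langle\phi\,\partial_df,\sL\psi\rangle+\langle f,\sL(\phi\,\partial_d\psi)\rangle=0 .
\]
Let $f$ run through mollifications of $\zeta_nh$ that converge to $h$ in $H^s_{\rm loc}$ and, together with $\partial_df$, in $L^1((1+|x|)^{-d-\alpha}dx)$.
The last term tends to $\langle h,\sL(\phi\partial_d\psi)\rangle=0$. Hence $\ce^{b^\phi}(h,\psi)=-\langle\phi\,\partial_dh,\sL\psi\rangle$.
The function $x_d^{s-1}P\phi(x)\1_H(x)$ is an integral of horizontal translates of $M$, so it is orthogonal to $\sL\psi$. Thus
\[
\ce^{b^\phi}(h,\psi)=\langle w,\sL\psi\rangle .
\]
The function $P\phi$ and its derivatives are bounded on $H$. So $w/h$ is bounded and Lipschitz on $H$, and $w$ is bounded and Lipschitz on $\{x_d\ge1\}$.
It follows that $|\bar w|\le C(|\bar h|+|x-y|\wedge1)$ with $C=C(\phi)$, and so $w\in\sU$.
Therefore $\ce^{b^\phi}(h,\psi)=\ce^1(w,\psi)$, and Lemmas~\ref{l:bil} and~\ref{l:orth} give \eqref{e:had}.

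Now write
\[
\frac{w(x)}{s\,h(x)}=C_d\int\frac{\phi(\wt y)-\phi(\wt x)}{(|\wt x-\wt y|^2+x_d^2)^{d/2}}\,d\wt y .
\]
The region $|\wt y|\le2|x|$ contributes at most $cL(1+\log(|x|/x_d))$.
In the remaining region, dropping $\phi(\wt x)$ and replacing the denominator by $|\wt y|^d$ costs at most $cL$. Hence
\[
\Big|\frac{w(x)}{h(x)}-sC_d\int_{|\wt y|>r}\frac{\phi(\wt y)}{|\wt y|^d}\,d\wt y\Big|\le cL\Big(1+\log\frac{|x|}{x_d}+\Big|\log\frac{|x|}r\Big|\Big).
\]
Integrate against the probability measure $hf_r\,dx$. By scaling, the right side has integral at most $cL$.
Taking $r=r_1,r_2$ and using \eqref{e:had} and \eqref{e:trunc} finishes the proof.
\qed

We can now prove the key estimate.

\begin{thm}\label{t:key}
There is $\ell_0\in(0,1/2]$ with the following property. Let $\ell\le\ell_0$ be slow, and let $b$ be symmetric with bounded support and $|b(x,y)|\le\ell(|x|\vee|y|)$.
Then there is $u\in\sU$ with $\ce^{1+b}(u,\psi)=0$ for all $\psi\in W$, such that $m(r):=\langle u,f_r\rangle$ is positive,
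\begin{equation}\label{e:close}
\sT_r(u-m(r)h)\le c\,\ell(r)m(r)\qquad(r>0),
\end{equation}
and
\begin{equation}\label{e:key}
\Big|\log\frac{m(r_1)}{m(r_2)}+\Lambda_b(r_1,r_2)\Big|\le c\Big(1+\int_{r_1}^{r_2}\ell(r)^2\,\frac{dr}r\Big)\qquad(0<r_1\le r_2).
\end{equation}
\end{thm}

\pf
By \eqref{e:poin}, the functions that vanish off $H$ and have $[\,\cdot\,]<\infty$ form a Hilbert space.
Since $b$ has bounded support, $\ce^b(h,\cdot)$ is a bounded functional on it. So there is $w$ in this space with $\ce^{1+b}(w,\cdot)=-\ce^b(h,\cdot)$.
Then $u:=h+w\in\sU$ solves the equation. Since $\sT_r(w)\le cr^{-d/2}[w]$, we have $m(r)\to1$ as $r\to\infty$.
Put $E(r):=\ell(r)N_r^1(u)$.

{\it Step 1: duality.}
If $|\varphi|\le f_r$ and $\langle\varphi,h\rangle=0$, then Lemmas~\ref{l:orth} and~\ref{l:bil} give
\begin{equation}\label{e:dual}
\langle u,\varphi\rangle=\ce^1(u,G\varphi)=-\ce^b(u,G\varphi),\qquad|\langle u,\varphi\rangle|\le cE(r).
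\end{equation}
We apply this to constant multiples of two functions. The first is $r\partial_rf_r$. The second is $(\xi-\langle\xi h,f_r\rangle)f_r$ with $\xi:={\rm sgn}(u-m(r)h)$. We obtain
\begin{equation}\label{e:step1}
|rm'(r)|+\sT_r(u-m(r)h)\le cE(r).
\end{equation}

{\it Step 2: energy estimate.}
Fix $r$ and put $v:=u-m(r)h$. For $\rho\ge r$, \eqref{e:step1} gives
\begin{equation}\label{e:tail}
\sT_\rho(v)\le\sT_\rho(u-m(\rho)h)+|m(\rho)-m(r)|\le cE(\rho)+c\int_r^\rho E(t)\,\frac{dt}t .
\end{equation}
Let $\chi$ be a cutoff supported in $B_{3\rho/2}$ with $\chi=1$ on $B_\rho$, $0\le\chi\le1$ and $|\nabla\chi|\le c/\rho$.
We have $\ce^1(v,\chi^2v)=-\ce^b(u,\chi^2v)$. By \eqref{e:bil} and \eqref{e:mult}, this is at most $cE(\rho)\rho^{d/2}[\chi v]$.
Now use \eqref{e:cacc}, splitting the integral of its last term into $B_{2\rho}\times B_{2\rho}$ and the complement. Since $\|v\|_{L^1(B_{2\rho})}\le c\rho^{d+s}\sT_\rho(v)$, we get
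\[
[\chi v]^2\le cE(\rho)\rho^{d/2}[\chi v]+c\rho^{-\alpha}\|v\|^2_{L^2(B_{2\rho})}+c\rho^d\,\sT_\rho(v)^2 .
\]
For $\eta\in(0,1)$, comparing $v(x)$ with its mean over $B(x,\eta\rho)\cap B_{2\rho}$ gives
\[
\|v\|_{L^2(B_{2\rho})}\le c(\eta\rho)^s[v]_{2\rho}+c\eta^{-d}\rho^{d/2+s}\sT_\rho(v).
\]
Hence
\[
N_\rho(v)\le c\eta^sN_{2\rho}(v)+c\eta^{-d}\sT_\rho(v)+cE(\rho).
\]
Multiply by $(r/\rho)^{i\theta}$ and take the supremum over $\rho\ge r$.
Since $N^i_r(v)<\infty$, a fixed small $\eta$ lets us absorb the first term on the right. With \eqref{e:tail} we find
\begin{equation}\label{e:step2}
N_r^i(v)\le c\sup_{\rho\ge r}\Big(\frac r\rho\Big)^{i\theta}\Big(E(\rho)+\int_r^\rho E(t)\,\frac{dt}t\Big),\qquad i=1,2.
\end{equation}

{\it Step 3: closing the estimates.}
For $t\ge r$ we have $N^1_t(u)\le(t/r)^\theta N^1_r(u)$. Therefore
\[
E(t)\le\ell_0(t/r)^\theta N_r^1(u)\qquad\text{and}\qquad E(t)\le(t/r)^{2\theta}E(r).
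\]
The first bound and \eqref{e:step2} with $i=1$ give $N_r^1(u)\le c|m(r)|+c\ell_0N_r^1(u)$.
For small $\ell_0$ it follows that $N_r^1(u)\le c|m(r)|$.
Since $u\not\equiv0$, the continuous function $m$ has no zero, and so it is positive.
Thus $E(r)\le c\,\ell(r)m(r)$, and \eqref{e:close} follows from \eqref{e:step1}.
The second bound and \eqref{e:step2} with $i=2$ give
\begin{equation}\label{e:step3}
N_r^2(u-m(r)h)\le c\,\ell(r)m(r).
\end{equation}

{\it Step 4: the differential equation.}
By \eqref{e:dual},
\[
rm'(r)=-m(r)\,\ce^b(h,r\partial_rg_r)-\ce^b(u-m(r)h,\,r\partial_rg_r).
\]
By \eqref{e:bil} and \eqref{e:step3}, the last term is at most $c\,\ell(r)^2m(r)$ in absolute value.
Divide by $rm(r)$ and integrate over $(r_1,r_2)$; Fubini's theorem applies by \eqref{e:bil}. We obtain
\[
\Big|\log\frac{m(r_1)}{m(r_2)}+\ce^b(h,g_{r_1}-g_{r_2})\Big|\le c\int_{r_1}^{r_2}\ell(r)^2\,\frac{dr}r .
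\]
Together with \eqref{e:trunc}, this is \eqref{e:key}.
\qed

\section{Estimates for exit distributions}\label{s:exit}

In Sections~\ref{s:exit}--\ref{s:low} the only assumption on $\kappa$ is \eqref{e:ell}.
The open set $D$ is only assumed to be fat, in the following sense. There are $\lambda_0\in(0,1/4]$ and $R_1\in(0,1/2]$ such that for all $x\in D$ and $r\le R_1$ some point $A_r(x)$ satisfies
\[
B(A_r(x),2\lambda_0r)\subset\big(D\cap B(x,r)\big)\setminus B(x,\lambda_0r).
\]
Under (A$_\omega$) this holds with constants depending on $R$ and $\omega$. We write $S_t(x):=\P_x(\tau_D>t)$.

For $\psi_1\equiv1$, the factorization obtained in these sections is known \cite{CS1}; it originates in \cite{BGR2}.
We need it for all $\beta$, and we adapt the arguments of those papers and of \cite[Sections 4 and 5]{KK}.

Let $X$ be the process with kernel $\kappa(x,y)|x-y|^{-d-\alpha}$. We use three known results.

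\begin{description}
\item{\rm(a)} The density of $X$ satisfies $p^X(t,x,y)\asymp q(t,|x-y|)$ \cite{CK1,CK2}.
By Meyer's construction, $X$ is obtained from $Y$ by adding jumps of size larger than $1$ at a bounded rate, and $p\le e^{ct}p^X$ \cite[Section 3]{BBCK}.
\item{\rm(b)} Let $a>0$. For every open $U$, every $t\le T$ and all $x,y$ with $\delta_U(x)\wedge\delta_U(y)\ge at^{1/\alpha}$,
\begin{equation}\label{e:int}
p_U(t,x,y)\ge c(a)\big(t^{-d/\alpha}\wedge tj(|x-y|)\big).
\end{equation}
This is \cite[Proposition 3.4]{KK}, whose proof does not use the continuity of $\kappa$.
In particular, $\P_x(\tau_{B(x,at^{1/\alpha})}>t)\ge c(a)$.
\item{\rm(c)} For every open $D$, $x\in D$, $r\le1/2$ and $U=D\cap B(x,r)$,
\[
\P_x(X_{\tau^X_U}\in D)\le cr^{-\alpha}\E_x\tau^X_U ,
\]
with $c=c(d,\alpha,L_3)$. This is due to Cao and Chen \cite[Proposition 3.1]{CC}; see also \cite[Proposition 3.4]{CS1}.
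\end{description}

The bound in (c) passes to $Y$.
Indeed, in Meyer's coupling the two processes agree until the first added jump. That jump takes $X$ out of $U$ if it occurs before $\tau_U$, so $\tau_U^X\le\tau_U$.
The probability that it occurs by time $\tau_U$ is at most $c\,\E_x\tau_U$. Hence
\begin{equation}\label{e:box}
\P_x(Y_{\tau_U}\in D)\le cr^{-\alpha}\E_x\tau_U .
\end{equation}

\begin{lemma}\label{l:exit}
Let $L\ge1$, $r\le\lambda_0R_1$, $L^{-1}\le tr^{-\alpha}\le L$, $x\in D$ and $U=D\cap B(x,r)$. With constants depending on $L$,
\[
S_t(x)\asymp\P_x(\tau_U>t)\asymp r^{-\alpha}\E_x\tau_U,\qquad\P_x(Y_{\tau_U}\in D)\le cS_t(x).
\]
In particular, $S_t(x)\asymp S_{t'}(x)$ when $t\asymp t'$ and $t,t'\le T$.
\end{lemma}

\pf
Put $U_\rho:=D\cap B(x,\rho)$. For $\rho\in\{\lambda_0r,r\}$, Markov's inequality and \eqref{e:box} give
\[
S_t(x)\le\P_x(\tau_{U_\rho}>t)+\P_x(Y_{\tau_{U_\rho}}\in D)\le cr^{-\alpha}\E_x\tau_{U_\rho}.
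\]
Next let $\rho\in\{r,r/\lambda_0\}$. By the L\'evy system, $Y$ leaves $U_{\lambda_0\rho}$ by a jump into $B(A_\rho(x),\lambda_0\rho)$ with probability at least $cr^{-\alpha}\E_x\tau_{U_{\lambda_0\rho}}$.
By (b), it then moves less than $\lambda_0\rho$ during a time $t$ with probability at least $c$. Hence
\[
S_t(x)\ge\P_x(\tau_{U_\rho}>t)\ge cr^{-\alpha}\E_x\tau_{U_{\lambda_0\rho}}.
\]
These inequalities and \eqref{e:box} prove the lemma. For the last assertion take $r=\lambda_0R_1(t/T)^{1/\alpha}$.
\qed

\section{Upper bound estimates}\label{s:up}

For $\beta\le1$ put $k_t(x):=p_t^{(\alpha)}(x)e^{-\gamma_1|x|^\beta}$, where $p^{(\alpha)}_t$ is the isotropic stable density.
Then $k_t(x)\asymp F_{\gamma_1}(t,|x|)$ for $t\le T$. Since $r\mapsto r^\beta$ is subadditive,
\begin{equation}\label{e:conv}
k_t*k_{t'}\le k_{t+t'} .
\end{equation}

\noindent{\bf Proof of Theorem~\ref{t:free} for $\beta\le1$.}
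Let $p^0$ be the density of the process with kernel $J\1_{\{|x-y|\le1\}}$. The case $\beta=\infty$ of the theorem gives $p^0(t,x,y)\le ck_t(x-y)$ for $t\le T$.
The remaining part of $J$ is at most $ck_1(x-y)$.
Decompose $p$ by Meyer's construction according to the number $n$ of jumps larger than $1$. By \eqref{e:conv},
\[
p(t,x,y)\le\sum_{n\ge0}c^{n+1}\frac{t^n}{n!}\,k_{t+n}(x-y).
\]
For $n\ge1$ we have $k_{t+n}\le cnk_1$, and $tk_1\le ck_t$. So the sum is at most $ck_t(x-y)$.
\qed

\begin{prop}\label{p:up}
The bound in Theorem~\ref{t:main}{\rm(1)} holds with $S_t(\cdot)$ in place of $\Psi(t,\cdot)$.
\end{prop}

\pf
Write $F:=F_{C_1}$. We first show that
\begin{equation}\label{e:one}
p_D(t,x,y)\le cS_t(x)\begin{cases}k_t(x-y),&\beta\le1,\\ F(t,|x-y|/3),&\beta>1.\end{cases}
\end{equation}
Let $r:=\lambda_0R_1(t/T)^{1/\alpha}$ and $\rho:=|x-y|$.
If $\rho\le6r$, then \eqref{e:one} follows from $p_D(t,x,y)\le cS_{t/2}(x)t^{-d/\alpha}$ and Lemma~\ref{l:exit}.

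Let $\rho>6r$ and $U:=D\cap B(x,r)$. Then $p_D(t,x,y)=\E_x[p_D(t-\tau_U,Y_{\tau_U},y);\tau_U<t]$.
For $L\ge2r$, split according to whether $|Y_{\tau_U}-x|\le L$. The L\'evy system and Lemma~\ref{l:exit} give $p_D(t,x,y)\le cS_t(x)(I+II)$, where
\[
I:=\sup_{\sigma<t,\ |w-x|\le L}p(\sigma,w,y),\qquad II:=t\sup_{\sigma<t,\ v\in U}\int_{|w-x|>L}J(v,w)p(\sigma,w,y)\,dw .
\]
Note that $F(\sigma,\rho')\le cF(t,\rho')$ when $\sigma<t$ and $\rho'\ge r$.

If $\beta\le1$, take $L=2r$. In $I$ we have $|w-y|\ge(2\rho/3)\vee(\rho-1)$, so $I\le ck_t(x-y)$.
In $II$ we have $tJ(v,w)\le ck_t(x-w)$, so $II\le ck_t(x-y)$ by \eqref{e:conv}.

If $\beta>1$, take $L=\rho/2$. Then $I\le cF(t,\rho/2)$.
In $II$ we have $|v-w|>\rho/3$, so $II\le t\sup J(v,w)\le cF(t,\rho/3)$. This proves \eqref{e:one}.

Finally, apply \eqref{e:one} to both factors in
\[
p_D(t,x,y)=\int_Dp_D(t/2,x,w)\,p_D(t/2,y,w)\,dw .
\]
For $\beta\le1$ we conclude by \eqref{e:conv}.
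For $\beta>1$ we use that $|x-w|\vee|y-w|\ge\rho/2$, that $F$ is nonincreasing in its second variable, and that $\int F(t/2,|w|/3)\,dw\le c$.
\qed

\section{Lower bound estimates}\label{s:low}

\begin{prop}\label{p:low}
Let $\eps>0$. There is $c=c(\eps)>0$ such that for $t\le T$ and $x,y\in D$,
\begin{equation}\label{e:low1}
p_D(t,x,y)\ge cS_t(x)S_t(y)\,q(t,|x-y|)/\psi_1(|x-y|+\eps).
\end{equation}
If $x=x_0,x_1,\dots,x_k=y$ are points of $D$ with $|x_i-x_{i-1}|\le L$, then
\begin{equation}\label{e:low2}
p_D(t,x,y)\ge S_t(x)S_t(y)\big(c\,t\,j(L+\eps)/k\big)^k .
\end{equation}
\end{prop}

\pf
We may assume $\eps\le R_1$. Put $r:=(\eps/2)(t/T)^{1/\alpha}$, $U:=D\cap B(x,\lambda_0r)$ and $V_x:=B(A_r(x),3\lambda_0r/2)$.
By the L\'evy system and Lemma~\ref{l:exit},
\[
\P_x\big(\tau_U\le t/3,\ Y_{\tau_U}\in B(A_r(x),\lambda_0r)\big)\ge cr^{-\alpha}\E_x[\tau_U\wedge t/3]\ge c\,\P_x(\tau_U>t/3)\ge cS_t(x).
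\]
By (b) and the strong Markov property, $\P_x(Y^D_{t/3}\in V_x)\ge cS_t(x)$. The same holds for $y$. The semigroup property gives
\[
p_D(t,x,y)\ge cS_t(x)S_t(y)\inf_{v\in V_x,\ w\in V_y}p_D(t/3,v,w).
\]
Such $v,w$ satisfy $\delta_D(v)\wedge\delta_D(w)\ge\lambda_0r/2$ and $|v-w|\le|x-y|+2r$. So \eqref{e:int} yields \eqref{e:low1}.

For \eqref{e:low2}, use the balls $V_x$, $B(A_{\eps/2}(x_i),\lambda_0\eps/2)$ for $0<i<k$, and $V_y$.
Points $v,w$ in consecutive balls satisfy $|v-w|\le L+\eps$. Hence $p_D(t/(3k),v,w)\ge c\,t\,j(L+\eps)/k$ by \eqref{e:int}.
The intermediate balls have a fixed volume, and the semigroup property gives \eqref{e:low2}.
\qed

\begin{prop}\label{p:rest}
Parts {\rm(3)} and {\rm(4)} of Theorem~\ref{t:main} hold with $S_t(\cdot)$ in place of $\Psi(t,\cdot)$.
\end{prop}

\pf
(3) Put $\rho:=|x-y|$. By dividing the curve into equal parts, we can use \eqref{e:low2} with any $k$ and any $L\ge\lambda_1\rho/k$.

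If $\beta=\infty$, take $k=\lceil2\lambda_1\rho\rceil$ and $L=\eps=1/2$. With $\rho':=5\rho/4\ge1$ we have $k\le c\rho'$. Hence $(ct/k)^k\ge c(t/(T\rho'))^{a\rho'}$ for some $a$.

Let $\beta\in(1,\infty)$ and $l:=\log(T\rho/t)$. If $\rho\le3$ or $l\ge\rho^\beta$, then \eqref{e:low1} gives the factor $cte^{-a\rho^\beta}$, which suffices.
Otherwise $1\le l<\rho^\beta$. Take $k=\lceil\rho l^{-1/\beta}\rceil\le2\rho l^{-1/\beta}$, $L=\lambda_1l^{1/\beta}$ and $\eps=1$.
Then $j(L+1)\ge e^{-cl}$ and $t/k\ge Te^{-l}/2$. So \eqref{e:low2} gives the factor $\exp(-a\rho\,l^{1-1/\beta})$, which again suffices.

(4) We have $p_D(T,x,y)\asymp S_T(x)S_T(y)$.
The upper bound is Proposition~\ref{p:up}, and the lower bound for $\beta<\infty$ is \eqref{e:low1}.
For $\beta=\infty$ we use \eqref{e:low2}. Indeed, by connectedness, any two points of $D$ are linked through a maximal $1/8$-separated subset of $D$ by steps of length at most $1/2$. The number of steps is bounded in terms of ${\rm diam}(D)$.

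Thus the semigroup of $Y^D$ is compact, and it has a positive $L^2$-normalized ground state $\varphi_1$.
We have $\|S_T\|_2\asymp1$ and $e^{-\lambda^DT}\varphi_1\asymp\langle S_T,\varphi_1\rangle S_T$. Hence $\varphi_1\asymp S_T$ and $e^{-\lambda^DT}\asymp1$.
So $p_D(T,\cdot,y)\asymp\varphi_1(y)\varphi_1$, and we apply the semigroup at time $t-T$ to both sides.
\qed

\section{Estimates for survival probabilities}\label{s:surv}

For symmetric $b$ with $|b|\le1/2$, let $X^b$ be the process of $\ce^{1+b}$.
Let $p^b_H$ and $P_t$ be its density and semigroup when killed on leaving $H$, and put $S^b_t:=P_t1$.
This class of processes is invariant under scaling. So Propositions~\ref{p:up} and~\ref{p:low} give
\begin{equation}\label{e:fact}
p_H^b(t,x,y)\asymp S_t^b(x)S_t^b(y)q(t,|x-y|)\qquad(t>0),
\end{equation}
with constants depending only on $d$ and $\alpha$.

\begin{lemma}\label{l:link}
There is $\ell_1=\ell_1(d,\alpha)>0$ with the following property. Let $|b|\le1/2$, and let $u\in\sU$ satisfy $\ce^{1+b}(u,\psi)=0$ for $\psi\in C_c^\infty(H)$.
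Suppose that $m(r):=\langle u,f_r\rangle>0$ and $\sT_r(u-m(r)h)\le\ell_1m(r)$ for all $r>0$. Then, with constants depending only on $d$ and $\alpha$,
\[
S^b_{r^\alpha}(\delta e_d)\asymp\Big(\frac\delta r\Big)^s\frac{m(\delta)}{m(r)}\qquad(0<\delta\le r).
\]
\end{lemma}

\pf
Let $\psi\in C_c^\infty(H)$, $\Phi:=\int_0^tP_\sigma\psi\,d\sigma$ and $\varphi:=\psi-P_t\psi$.
Then $[\Phi]<\infty$ and $\ce^{1+b}(\Phi,\cdot)=\langle\varphi,\cdot\rangle$ on $W$. By (a), both $\Phi$ and $\varphi$ are $O((1+|x|)^{-d-\alpha})$.
Lemmas~\ref{l:green} and~\ref{l:bil} give $\langle u,\psi-P_t\psi\rangle=\ce^{1+b}(u,\Phi)=0$. Thus $u=P_tu$ a.e.

Since $\sT_r(u)<\infty$, the function $P_tu$ is defined at every point of $H$. By the semigroup property it does not depend on $t$. We use this version of $u$.

Let $x=\delta e_d$ and $t=r^\alpha$. By \eqref{e:fact}, $p_H^b(t,x,y)\asymp S^b_t(x)S^b_t(y)r^sf_r(y)$.
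Since $S_t^b\ge c$ on $B(re_d,r/2)$, we get
\[
P_th(x)\asymp r^sS_t^b(x),\qquad|P_t(u-m(r)h)(x)|\le c\,\ell_1m(r)\,r^sS^b_t(x).
\]
For small $\ell_1$ it follows that $u(x)\asymp r^sm(r)S_t^b(x)$.
The choice $r=\delta$ gives $u(x)\asymp\delta^sm(\delta)$, and the lemma follows.
\qed

\begin{prop}\label{p:surv}
Assume {\rm(A$_\omega$)}. There are $R_2,c>0$ such that for $z\in\partial D$, $0<\delta\le r\le R_2$ and $x=\delta e_d$ in $CS_z$,
\[
\Big|\log S_{r^\alpha}(x)-s\log\frac\delta r+\Theta_z(\delta,r)\Big|\le c\Big(1+\int_\delta^r\omega(\rho)^2\,\frac{d\rho}\rho\Big).
\]
\end{prop}

\pf
We work in $CS_z$ and write $Q:=Q_z$. Let $R_0\le R/4$ be a small constant with $\omega(2R_0)\le1/2$, to be fixed below. Define
\[
1+b(v,w):=\frac{\kappa(Qv,Qw)}{\kappa(z,z)}\Big(\frac{|v-w|}{|Qv-Qw|}\Big)^{d+\alpha}\qquad(v,w\in B_{R_0}),
\]
and $b:=0$ elsewhere. By (A$_\omega$) and Taylor's formula, for $v,w\in B_{R_0}$ and $\rho=|v|\vee|w|$,
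\begin{equation}\label{e:taylor}
|b|\le c_1\omega(2\rho),\qquad|b-b_z-b^{\phi_z}|\le c\,\omega(2\rho)^2 .
\end{equation}
Put $\omega_*(\rho):=c_1\omega(2(\rho\wedge R_0))$ and $\ell(\rho):=\sup_{\lambda\ge1}\lambda^{-\theta}\omega_*(\lambda\rho)$.
Then $\ell$ is slow and $\omega_*\le\ell\le c_1\omega(2R_0)$.
We fix $R_0$ so small that Theorem~\ref{t:key} applies and \eqref{e:close} implies the hypothesis of Lemma~\ref{l:link}.

Since $\omega_*$ is nondecreasing, $\ell(\rho)^2\le2\theta\int_1^\infty\lambda^{-2\theta-1}\omega_*(\lambda\rho)^2\,d\lambda$. Since $\omega$ is bounded, it follows that
\[
\int_\delta^r\ell(\rho)^2\,\frac{d\rho}\rho\le c\Big(1+\int_\delta^r\omega(\rho)^2\,\frac{d\rho}\rho\Big)=:c\,\Delta .
\]
By \eqref{e:taylor}, \eqref{e:haar} and Lemma~\ref{l:had}, we have $|\Lambda_b(\delta,r)-\Theta_z(\delta,r)|\le c\Delta$ for $r<R_0$.
So Theorem~\ref{t:key} and Lemma~\ref{l:link} prove the proposition with $S^b_{r^\alpha}(\delta e_d)$ in place of $S_{r^\alpha}(x)$.

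It remains to compare these two quantities. Let $V:=H\cap B_{R_0/2}$ and $U:=Q(V)\subset D$.
The map $Q$ is bi-Lipschitz and preserves volume, and $Q(B_{R_0})$ has diameter at most $1$.
So for $f$ in the form domain of $Y^U$, the energy of $f$ equals
\[
\kappa(z,z)\,\ce^{1+b}(f\circ Q,f\circ Q)+\int_V(f\circ Q)^2\,\mathcal V\,dv ,
\]
where
\[
\mathcal V(v):=\int_{|w|\ge R_0}\big(J(Qv,Qw)-\kappa(z,z)|v-w|^{-d-\alpha}\big)\,dw .
\]
We have $|\mathcal V|\le c$ on $V$. The Feynman--Kac formula and the continuity of the killed densities give
\[
\P_x(\tau_U>r^\alpha)\asymp\P_{\delta e_d}\big(\tau_V^{X^b}>\kappa(z,z)r^\alpha\big).
\]
If $\delta\le r\le R_0/8$, then $U\supset D\cap B(x,r)$ and $V\supset H\cap B(\delta e_d,r)$.
So for small $R_2$, Lemma~\ref{l:exit} shows that the left side is comparable to $S_{r^\alpha}(x)$ and the right side to $S^b_{r^\alpha}(\delta e_d)$.
\qed

\noindent{\bf Proof of Theorem~\ref{t:surv}.}
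The function $\Theta_z$ is additive over adjacent intervals. By \eqref{e:haar}, $|\Theta_z(r_1,r_2)|\le c\log(r_2/r_1)$.
Put $r:=t^{1/\alpha}\wedge R_2$, so that $r^\alpha\asymp t$.
If $\delta_D(x)\ge r$, then $S_t(x)\asymp1\asymp\Psi(t,x)$ by (b).
Otherwise $x=\delta_D(x)e_d$ in $CS_{z_x}$, because $z_x$ is a nearest boundary point and $\nabla\phi_{z_x}(\wt0)=0$.
We then apply Proposition~\ref{p:surv}, using $S_t(x)\asymp S_{r^\alpha}(x)$ and $|\Theta_{z_x}(r,t^{1/\alpha})|\le c$.
\qed

\noindent{\bf Proof of Theorem~\ref{t:main}.}
If $\omega$ is square-Dini, Theorem~\ref{t:surv} gives $S_t(x)\asymp\Psi(t,x)$ for $t\le T$.
Combine this with Propositions~\ref{p:up}, \ref{p:low} and~\ref{p:rest}.
\qed

\noindent{\bf Proof of Corollary~\ref{c:crit}.}
If \eqref{e:crit} holds, then $\Psi\asymp\Psi_0$ for $t\le T$.
Conversely, suppose that the estimates hold with $\Psi_0$. Taking $x=y$ and $t=T$ gives $S_T(x)\asymp1\wedge\delta_D(x)^s$.
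For $x=\delta e_d$ in $CS_z$ and $\delta\le R_2$ we have $\delta_D(x)\asymp\delta$. So Proposition~\ref{p:surv} shows that $\Theta_z(\delta,R_2)$ is uniformly bounded, which is \eqref{e:crit}.
Finally, (A$_\omega$) and \eqref{e:haar} give $|\Theta_z(r,1)|\le c+c\int_0^1\omega(2\rho)\,d\rho/\rho$.
\qed

\section{Examples}\label{s:ex}

In the first two examples $d\ge2$, $\kappa\equiv1$, $\gamma\in(1/2,1]$ and $D=\{x_d>\phi(\wt x)\}$.
The functions $\phi$ contain a small parameter $\eta\ne0$ and satisfy
\[
|\nabla\phi(\wt x)|+|\wt x|\,|\nabla^2\phi(\wt x)|\le c|\eta|\,\omega_\gamma(|\wt x|).
\]
Hence (A$_\omega$) holds with a multiple of $\omega_\gamma$. Moreover, $\partial D$ is the graph of a $1$-Lipschitz function $\phi_z$ over each tangent plane.

\begin{example}[Exact rates]\rm
Let $\phi(\wt x)=\eta|\wt x|\,\omega_\gamma(|\wt x|)$. By Proposition~\ref{p:surv}, as $\delta\to0$,
\[
\P_{\delta e_d}(\tau_D>1)\asymp\delta^s\exp\Big\{-\eta\,sC_d|\mathbb S^{d-2}|\int_\delta^1\omega_\gamma(r)\,\frac{dr}r\Big\}.
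\]
For $d=2$ and $\gamma=1$, the rate is $\delta^{\alpha/2}(\log(1/\delta))^{-\eta\alpha/\pi}$.
\end{example}

\begin{example}[The usual estimates without the Dini condition]\rm
Let $\phi(\wt x)=\eta\,x_1\,\omega_\gamma(|\wt x|)$.
Since $|\nabla\phi(re_1)-\nabla\phi(\wt 0)|\ge|\eta|\,\omega_\gamma(r)$, the set $D$ is not $C^{1,\rm Dini}$.
Let $z\in\partial D$. For $|\wt y|<|z|/4$, the bound on $\nabla^2\phi$ gives $|\phi_z(\wt y)|\le c|\wt y|^2/|z|$.
Next, $\partial D$ is symmetric about the origin. If $p$ denotes the origin in $CS_z$, then $\phi_z(2\wt p-\wt y)=2p_d-\phi_z(\wt y)$.
Hence $|\phi_z(\wt y)+\phi_z(-\wt y)|\le4|z|$ for all $\wt y$.
Use the first bound for $|\wt y|<|z|/4$ and the second for the remaining $\wt y$. This gives \eqref{e:crit}, so Theorem~\ref{t:main} holds with $\Psi_0$.
\end{example}

\begin{example}[Non-Dini coefficients]\rm
Let $\omega$ be any modulus that is not Dini. Take $D=H$ and
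\[
\kappa(x,y)=1+\omega(|x-y|)\1_{\{x_dy_d<0\}},
\]
so that $|\kappa(x,y)-\kappa(x,x)|\le\omega(|x-y|)$. Then (A$_{\omega(2\cdot)}$) holds.
On $\{x_dy_d<0\}$ we have $\bar h\bar M>0$.
Restricting the integral to the dilation invariant set where also $|x-y|\ge|x|\vee|y|$, we get $\Theta_0(\delta,1)\ge c\int_\delta^1\omega(r)\,dr/r$.
The error term in Theorem~\ref{t:surv} is of smaller order. Hence $\delta^{-s}\,\P_{\delta e_d}(\tau_H>1)\to0$, and the estimates with $\Psi_0$ fail.
\end{example}

\begin{example}[The square-Dini condition cannot be dropped]\rm
Let $d=1$, $D=(0,\infty)$, $\psi_1\equiv1$ and $\omega=\omega_{1/2}$. For small $\eta>0$ put
\[
\vartheta(x):=\eta\,\omega(x)\sin\log x,\qquad u:=he^{\vartheta},\qquad\nu(\lambda):=\lambda^s|1-\lambda|^{-1-\alpha},
\]
and
\[
v(x):={\rm p.v.}\int_0^\infty\big(e^{\vartheta(\lambda x)-\vartheta(x)}-1\big)\nu(\lambda)\,d\lambda\qquad(x>0).
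\]
We have $|\vartheta|+|x\vartheta'|+|x^2\vartheta''|\le c\eta\omega$, and $\omega(\lambda x)\le(1+\log\lambda)^{1/2}\omega(x)$ for $\lambda\ge1$. Hence $|v|\le c\eta\omega$.
Let $b(x,y):=\alpha\,v(x\vee y)\1_{\{xy<0\}}$ and $\kappa:=1+b$. Then (A$_{c\eta\omega}$) holds.

Since $\sL h=0$ on $D$, we have $\sL u=-x^{-\alpha}vu$ there. Also $|\bar u|\le c|\bar h|$, so $u\in\sU$.
For $\psi\in C_c^\infty(D)$ we have $\ce^b(u,\psi)=\langle x^{-\alpha}vu,\psi\rangle$, and therefore $\ce^{1+b}(u,\psi)=0$.
As $|u-h|\le c\eta h$, Lemma~\ref{l:link} applies with $m\asymp1$. It gives
\[
\P_\delta(\tau_D>1)\asymp\delta^s\qquad(0<\delta\le1).
\]

On the other hand, integrating out the negative variable gives
\[
\Theta_0(\delta,1)=C_*\int_\delta^1v(x)\,\frac{dx}x+O(1).
\]
Write $\xi:=\vartheta(\lambda x)-\vartheta(x)$ and $e^\xi-1=\xi+(e^\xi-1-\xi)$.
The function $\Xi(x):=\int_1^x\vartheta(t)\,dt/t$ is bounded by the second mean value theorem, and so are $x\Xi'$ and $x^2\Xi''$.
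Hence the linear term $\xi$ contributes to $\int_\delta^1v\,dx/x$ the amount
\[
\Big[{\rm p.v.}\int_0^\infty(\Xi(\lambda x)-\Xi(x))\nu(\lambda)\,d\lambda\Big]_{x=\delta}^{x=1}=O(1).
\]
The remainder $e^\xi-1-\xi$ is at least $\xi^2/4$.
Consider those $\lambda\in[e,e^{1+2\pi}]$ for which $|\sin\log(\lambda x)|\ge1/2$ and $\vartheta(x)\sin\log(\lambda x)\le0$. They form a set of measure at least $c$, and on it $|\xi|\ge\eta\,\omega(x)/2$. Therefore
\[
\Theta_0(\delta,1)\ge c\eta^2\int_\delta^1\omega(x)^2\,\frac{dx}x-O(1)\longrightarrow\infty\qquad(\delta\to0).
\]
So the error term in Theorem~\ref{t:surv} is attained in order of magnitude. By \eqref{e:fact}, the upper bound in Theorem~\ref{t:main} fails for this process.
\end{example}

\begin{small}
\begin{thebibliography}{99}

\bibitem{BBCK} M. T. Barlow, R. F. Bass, Z.-Q. Chen and M. Kassmann, Non-local Dirichlet forms and symmetric jump processes. {\it Trans. Amer. Math. Soc.} {\bf 361} (2009), 1963--1999.

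\bibitem{BGR} R. M. Blumenthal, R. K. Getoor and D. B. Ray, On the distribution of first hits for the symmetric stable processes. {\it Trans. Amer. Math. Soc.} {\bf 99} (1961), 540--554.

\bibitem{BGR2} K. Bogdan, T. Grzywny and M. Ryznar, Heat kernel estimates for the fractional Laplacian with Dirichlet conditions. {\it Ann. Probab.} {\bf 38} (2010), 1901--1923.

\bibitem{BZ} K. Bogdan and T. \.Zak, On Kelvin transformation. {\it J. Theoret. Probab.} {\bf 19} (2006), 89--120.

\bibitem{CC} S. Cao and Z.-Q. Chen, Uniform boundary Harnack principle for non-local operators on metric measure spaces. arXiv:2410.20719.

\bibitem{CKK} Z.-Q. Chen, P. Kim and T. Kumagai, Global heat kernel estimates for symmetric jump processes. {\it Trans. Amer. Math. Soc.} {\bf 363} (2011), 5021--5055.

\bibitem{CKS} Z.-Q. Chen, P. Kim and R. Song, Heat kernel estimates for the Dirichlet fractional Laplacian. {\it J. Eur. Math. Soc.} {\bf 12} (2010), 1307--1329.

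\bibitem{CK1} Z.-Q. Chen and T. Kumagai, Heat kernel estimates for stable-like processes on $d$-sets. {\it Stochastic Process. Appl.} {\bf 108} (2003), 27--62.

\bibitem{CK2} Z.-Q. Chen and T. Kumagai, Heat kernel estimates for jump processes of mixed types on metric measure spaces. {\it Probab. Theory Related Fields} {\bf 140} (2008), 277--317.

\bibitem{CS1} S. Cho and R. Song, Approximate factorizations for non-symmetric jump processes. arXiv:2504.14763.

\bibitem{CS2} S. Cho and R. Song, Abnormal boundary decay for stable operators. arXiv:2510.03961.

\bibitem{DFW} S. M. Djitte, M. M. Fall and T. Weth, A fractional Hadamard formula and applications. {\it Calc. Var. Partial Differential Equations} {\bf 60} (2021).

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, {\it Dirichlet Forms and Symmetric Markov Processes}, 2nd ed. De Gruyter, 2011.

\bibitem{Ge} R. K. Getoor, First passage times for symmetric stable processes in space. {\it Trans. Amer. Math. Soc.} {\bf 101} (1961), 75--90.

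\bibitem{G} F. Grube, Boundary regularity and Hopf lemma for nondegenerate stable operators. arXiv:2410.00829.

\bibitem{GR} F. Grube and X. Ros-Oton, Boundary regularity for general elliptic operators of order $2s$. arXiv:2605.18711.

\bibitem{GKK} T. Grzywny, K.-Y. Kim and P. Kim, Estimates of Dirichlet heat kernel for symmetric Markov processes. {\it Stochastic Process. Appl.} {\bf 130} (2020), 431--470.

\bibitem{KK} K.-Y. Kim and P. Kim, Two-sided estimates for the transition densities of symmetric Markov processes dominated by stable-like processes in $C^{1,\eta}$ open sets. {\it Stochastic Process. Appl.} {\bf 124} (2014), 3055--3083.

\bibitem{KW} M. Kim and M. Weidner, Optimal boundary regularity and Green function estimates for nonlocal equations in divergence form. arXiv:2408.12987.

\bibitem{KM1} V. Kozlov and V. Maz'ya, Asymptotic formula for solutions to the Dirichlet problem for elliptic equations with discontinuous coefficients near the boundary. {\it Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} {\bf 2} (2003), 551--600.

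\bibitem{KM2} V. Kozlov and V. Maz'ya, Asymptotic formula for solutions to elliptic equations near the Lipschitz boundary. {\it Ann. Mat. Pura Appl.} {\bf 184} (2005), 185--213.

\bibitem{SW} P. Svinger and M. Weidner, Dirichlet heat kernel estimates for parabolic nonlocal equations. arXiv:2512.01919.

\bibitem{W} S. E. Warschawski, On conformal mapping of infinite strips. {\it Trans. Amer. Math. Soc.} {\bf 51} (1942), 280--335.

\end{thebibliography}
\end{small}

\end{document}
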